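\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}{Problem}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\LARGE Partial domination - the sharp isolation bound\\[1ex] for minimum degree four}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that every graph $G$ on $n$ vertices with minimum degree at least $4$ contains a set $D$ of at most $\frac{2n}{7}$ vertices for which $V(G)\setminus N[D]$ is independent. The bound is sharp, and it answers a question asked by Caro and Hansberg in 2015. The best previous bound was $\frac{13n}{41}$. A main step is to prove that, with three exceptions, a connected graph with $n$ vertices, $m$ edges and maximum degree at most $4$ has such a set of size at most $\frac{6n-m+1}{14}$.
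\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is \emph{isolating} if $G-N[D]$ has no edges. The smallest size of such a set is the \emph{isolation number} $\iota(G)$, also known as the vertex-edge domination number. Caro and Hansberg \cite{CH}, and independently \.Zyli\'nski \cite{Zy}, proved that $\iota(G)\le \frac n3$ for connected graphs of order $n$ other than $K_2$ and $C_5$. The extremal graphs have since been determined (see \cite{BG,LMS}), and sharp analogues are known for the isolation of cycles (see \cite{Bo}) and of cliques (see \cite{BFK}).

The effect of the minimum degree is less well understood. Let $f(\delta)$ be the least constant such that $\iota(G)\le f(\delta)\,n(G)$ for all graphs $G$ of minimum degree $\delta$. Caro and Hansberg proved that $f(\delta)\ge \frac{2}{\delta+3}$, with equality for $\delta=1,2,3$. In these three cases the upper bound follows from the $\frac n3$ theorem. Their first open problem \cite[Problem 1]{CH} asks for further values of $f$, and specifically whether $f(4)=\frac27$.

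Goddard and Henning \cite{GH} proved $f(4)\le\frac{13}{41}$ and $f(5)\le\frac{23}{78}$. For triangle-free graphs they improved these constants to $\frac3{10}$ and $\frac9{31}$. Cubic graphs were studied in \cite{ZZ}. For large $\delta$, following work in \cite{BC,CH}, Ploscaru \cite{Pl} showed that $f(\delta)=(1+o(1))\frac{\ln\delta}{\delta}$.

In this paper we prove that $\iota(G)\le\frac27\,n(G)$ whenever $\delta(G)\ge4$. Hence $f(4)=\frac27$. The result improves all four of the above bounds from \cite{GH}. The only earlier theorem used in the proof is the $\frac n3$ bound, and no computer search is involved.

Several ideas come from earlier work. Giving weights to dominated and undominated vertices is the method of Bujt\'as (see \cite{Bu}), adapted to isolation in \cite{GH}. Deleting a closed neighborhood and examining the exceptional components that arise follows \cite{Bo,BFK}. Choosing this neighborhood so as to leave a largest possible component is a classical device in the study of minimal separators (see \cite{BB}).

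We use the weights only to reduce the problem to undominated graphs of maximum degree at most $4$. For those we prove a separate inequality, which allows a small error in each component. By integrality, a component that needs this error saves a whole vertex as soon as it is dominated from outside. These savings then pay for the errors.

\subsection{Notation}

Graphs are finite and simple, and $n(G)$ and $m(G)$ denote the order and the size of $G$. For a vertex set or a subgraph $S$, the set $N(S)$ consists of the vertices outside $S$ with a neighbor in $S$, and $N[S]=N(S)\cup S$. The vertices of $N[S]$ are \emph{dominated} by $S$. For $Y\subseteq V(G)$, we write $m_G(Y)$ for the number of edges with at least one end in $Y$. The number of triangles containing a vertex $v$ is $t(v)$. A \emph{leaf} is a vertex of degree $1$, and a \emph{thread} is an edge both of whose ends have degree $2$. A vertex $z$ is a \emph{hook} of $G$ if some component of $G-z$ that contains a neighbor of $z$ is a $K_2$ or a $C_5$. This term is adapted from \cite{BG}.

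\subsection{The surplus of a graph}

Let $H$ be a graph and $M$ a set, whose elements we regard as already dominated. Let $\iota(H|M)$ be the smallest size of a set $D\subseteq V(H)$ such that every edge of $H$ has an end in $M\cup N[D]$. Elements of $M$ outside $H$ are ignored. Put
\[
\sigma(H|M)=6\,n(H)-m(H)-14\,\iota(H|M).
\]
We abbreviate $\sigma(H|\{z\})$ to $\sigma(H|z)$, and we call $\sigma(H)=\sigma(H|\emptyset)$ the \emph{surplus} of $H$. For a $4$-regular graph, $\sigma(H)\ge0$ says precisely that $\iota(H)\le\frac27n(H)$. A connected graph with negative surplus is called \emph{deficient}.

\subsection{Structure of the paper}

Section 2 collects the surpluses of some small graphs and the rules for estimating $\sigma$. In Section 3 we bound the surplus of connected graphs of maximum degree at most $4$, and then prove the main result, Theorem \ref{thm-main}. In Section 4 we show that the formula $f(\delta)=\frac2{\delta+3}$ fails for $\delta=6$. Section 5 lists some open problems.

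\section{Basic examples and facts}

\begin{thm}[\cite{CH,Zy}]\label{thm-n3}
If $G$ is a connected graph different from $K_2$ and $C_5$, then $\iota(G)\le\frac{n(G)}3$.
\end{thm}

Let $J$ be the graph formed by a path $pqq'p'$ and two adjacent vertices $h,h'$, each joined to $p$ and $p'$. Let $F$ be obtained from two copies $J_1,J_2$ of $J$, with vertices indexed accordingly, by adding the edges $h_1h_2$ and $h_1'h_2'$. Both graphs occur in the classification of \cite{BG}.

\begin{ex}\label{ex}
We shall need the following values.
\begin{enumerate}
\item[(1)] $\sigma(K_1)=6$, $\sigma(K_2)=\sigma(C_5)=-3$, $\sigma(K_3)=1$, $\sigma(P_3)=2$ and $\sigma(P_4)=7$.
\item[(2)] Every connected graph on $4$ or $5$ vertices other than $C_5$ has surplus at least $4$.
\item[(3)] $\sigma(J)=0$ and $\sigma(F)=-2$.
\item[(4)] Deleting a vertex from $K_2$, $C_5$ or $F$ leaves a connected graph of surplus at least $6$.
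\end{enumerate}
\end{ex}

Given Theorem \ref{thm-n3}, only the inequality $\iota(F)\ge4$ needs a comment. An isolating set of $F$ meets both paths $p_iq_iq_i'p_i'$. If it has just one vertex in $J_1$, this vertex is $q_1$ or $q_1'$. The set must then also contain $h_2$ and $h_2'$.

We put $\E=\{K_2,C_5,F\}$. Note that $K_2$ is the only member of $\E$ with a leaf.

\begin{lem}\label{la-cut}
Let $H$ be a graph and $M$ a set. The following assertions hold.
\begin{enumerate}
\item[(i)] $\sigma(H|M)$ is the sum of $\sigma(Q|M)$ over the components $Q$ of $H$. If $M\subseteq M'$, then $\sigma(H|M')-\sigma(H|M)$ is a non-negative multiple of $14$.
\item[(ii)] Let $D\subseteq Y\subseteq V(H)$ and $M'=M\cup N[D]$. If every edge meeting $Y$ has an end in $M'$, then
\[\sigma(H|M)\ge 6|Y|-m_H(Y)-14|D|+\sigma(H-Y\,|\,M').\]
\item[(iii)] If $z\in M\cap V(H)$, then $\sigma(H|M)\ge6-\deg(z)+\sigma(H-z\,|\,M)$.
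\end{enumerate}
\end{lem}

\begin{proof}
Item (i) is clear from the definition. For (ii), adding $D$ to an optimal set for $H-Y$ gives $\iota(H|M)\le|D|+\iota(H-Y|M')$. Item (iii) is the case $Y=\{z\}$, $D=\emptyset$.
\end{proof}

\section{Upper bounds}

\subsection{Bounds in terms of order and size: connected graphs}

\begin{thm}\label{thm-size}
Let $H$ be a connected graph with $n$ vertices, $m$ edges and maximum degree at most $4$, and let $z\in V(H)$. The following statements hold.
\begin{enumerate}
\item[(i)] If $H\notin\E$, then $\sigma(H)\ge-1$, that is, $\iota(H)\le\frac{6n-m+1}{14}$, and this is sharp.
\item[(ii)] If $H-z$ has a deficient component $K$, then $\sigma(H)\ge6-\deg(z)+\sigma(K)\ge3-\deg(z)$.
\item[(iii)] If $\deg(z)\le3$, then $\sigma(H|z)\ge0$. If moreover no component of $H-z$ belongs to $\E$, then $\sigma(H|z)\ge2$.
\item[(iv)] If $H$ is deficient and $\deg(z)\le3$, then $\sigma(H|z)\ge\sigma(H)+14$.
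\end{enumerate}
\end{thm}

\begin{proof}
We prove the four statements together by induction on $n$, the case $n=1$ being trivial. By (i) and (iv), a smaller deficient graph has surplus at least $-3$, and its value of $\sigma$ rises to at least $11$ when a vertex of degree at most $3$ is dominated.

For (ii), apply Lemma \ref{la-cut}(ii) with $D=Y=\{z\}$. Each component $Q$ of $H-z$ contains a neighbor of $z$, whose degree in $Q$ is at most $3$. Hence $K$ contributes at least $\sigma(K)+14$, and the other components contribute at least $0$. Statement (iii) follows from (ii) if $H-z$ has a deficient component, and from Lemma \ref{la-cut}(iii) otherwise. Statement (iv) follows from (iii) and Lemma \ref{la-cut}(i).

To prove (i), suppose that $H\notin\E$ and $\sigma(H)\le-2$. By (ii),
\begin{equation}\label{eq-cut}
\text{there is no vertex $z$ for which $H-z$ has a deficient component.}
\end{equation}
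Theorem \ref{thm-n3} gives $6n-14\lfloor n/3\rfloor+2\le m\le2n$. This excludes $n\in\{3,4,5,7,8\}$. If $n=6$, then $m\ge10$, so there is a vertex of degree $4$, whence $\iota(H)=1$ and $\sigma(H)>0$. Thus $n\ge9$. We also see that $m>n$, that $m\ge14$ if $n=9$, and that $H$ is $4$-regular if $n=10$.

For a vertex $v$, call the components of $H-N[v]$ the \emph{$v$-components}. If $Q$ is one of them, then $N(Q)\subseteq N(v)$. Let $U(Q)$ be the set of vertices of $Q$ with a neighbor in $N(v)$. These vertices have degree at most $3$ in $Q$. Put
\[
r(v)=6|N[v]|-m_H(N[v])-14=6\deg(v)-8+t(v)-\sum_{x\in N(v)}\deg(x).
\]
Lemma \ref{la-cut}(ii) with $Y=N[v]$ and $D=\{v\}$ yields
\begin{equation}\label{eq-sum}
r(v)+\sum_Q\sigma(Q)\le-2,
\end{equation}
where $Q$ runs over the $v$-components. Call $v$ \emph{good} if $r(v)\ge0$. Every vertex of degree $4$ is good.

\step{Claim 1. Let $v$ be good.
\begin{enumerate}
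\item[(a)] The sets $N(K)$, for the deficient $v$-components $K$, are pairwise disjoint and have at least two elements each.
\item[(b)] Let $K$ be a deficient $v$-component, let $x\in N(K)$, and let $C$ be another $v$-component. Then \eqref{eq-sum} remains true with $\sigma(C|N(x))$ in place of $\sigma(C)$.
\end{enumerate}}

We have $|N(K)|\ge2$ by \eqref{eq-cut}. Suppose that there are $k$ deficient $v$-components and that two of them have a common neighbor. Then some set $T\subseteq N(v)$ with $|T|\le k-1$ dominates a vertex in each of them. Taking $Y=N[v]$ and $D=T\cup\{v\}$, we get
\[\sigma(H)\ge r(v)+11k-14|T|\ge11-3|T|\ge-1,\]
a contradiction. For (b), take $D=\{v,x\}$. The additional cost of $14$ is recovered in $K$, by (iv).

\smallskip
In particular, if $\deg(v)=4$ and $r(v)\ge2$, then there are exactly two deficient $v$-components, and their neighborhoods split $N(v)$ into two pairs.

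\step{Claim 2. No $v$-component is a copy of $F$.}

Suppose that $F$ is a $v$-component and that, say, $J_2$ meets $U(F)$. We have $N(h_1)=\{p_1,p_1',h_1',h_2\}$ and $r(h_1)\ge t(h_1)=2$. The cycle $J_2-h_2$ and the set $N[v]$ lie in one $h_1$-component $Q$. Both $h_1'$ and $h_2$ have neighbors in $Q$ and in no other $h_1$-component. So $Q$ is one of the two deficient $h_1$-components, and $N(Q)=\{h_1',h_2\}$. Hence $p_1$ and $p_1'$ have no neighbor in $N(v)$, which gives $r(h_1)=4$. As $n(Q)>5$, we have $\sigma(Q)\ge-2$. The left side of \eqref{eq-sum} for $h_1$ is therefore at least $4-2-3=-1$, a contradiction.

\step{Claim 3. Let $C$ be a $v$-component and let $\emptyset\ne U\subseteq U(C)$. Suppose that $U$ meets every member of $\E$ that is a component of $C-z$ for some $z$. If $\sigma(C|z)\le1$ for all $z\in U$, then $|U|\ge2$, $C$ has no leaf, and $C-z\in\E$ for all $z\in U$. If in addition $\sigma(C)\le0$, then $C=J$ and $U=\{h,h'\}$.}

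Note that, by \eqref{eq-cut}, the set $U=U(C)$ always meets the components in question.

Let $z\in U$. By (iii), $C-z$ has a component $K\in\E$. Let $u$ be any vertex of $U$ in $K$. The graphs $K-u$ and $C-V(K)$ are connected. If no edge joins them, then $\sigma(C|u)\ge3+6-3$ by Lemma \ref{la-cut}(iii) and Example \ref{ex}(4), which is false. So $C-u$ is connected, and $C-u\in\E$ by (iii). Repeating this argument with $u$ and $C-u$ in place of $z$ and $K$, we get $C-z'\in\E$ for every $z'\in U$.

By (ii), $1\ge\sigma(C)\ge6-\deg_C(z)+\sigma(C-z)$. Thus $\deg_C(z)\ge2$, and $C$ has no leaf. If $\sigma(C)\le0$, then $\deg_C(z)=3$ and $C-z=C_5$. The three neighbors of $z$ are consecutive, since otherwise $\iota(C)=1$. So $C=J$, and $h,h'$ are the only vertices whose deletion leaves a $C_5$.

\step{Claim 4. Every edge of $H$ has an end of degree at least $3$.}

By \eqref{eq-cut}, no leaf is adjacent to a vertex of degree $2$. So suppose that $uw$ is a thread. Let $y$ and $y'$ be the other neighbors of $u$ and $w$, respectively. By \eqref{eq-cut}, $y\ne y'$, and we may assume $2\le\deg(y)\le\deg(y')$. Let $Q_w$ be the $y$-component containing $w$. It is the only $y$-component adjacent to $u$. Either $Q_w=K_1$, or $w$ is a leaf of $Q_w$. We exclude the following cases in turn.

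\step{Case 1: $\deg(y)=2$.} Here $r(u)=0$, so there is a deficient $u$-component $K$, and $N(K)=\{y,w\}$. Then $K$ is the only $u$-component. By \eqref{eq-sum} and Claim 2, it is a $K_2$ or a $C_5$. This contradicts $n\ge9$.

\step{Case 2: $\deg(y)=3$.} Write $N(y)=\{u,a,b\}$. The vertex $y$ is good. By \eqref{eq-sum} and Claims 1 and 2, there is exactly one deficient $y$-component $K$, it is a $K_2$ or a $C_5$, and
\begin{equation}\label{eq-one}
r(y)+\sigma(C|N(x))\le1\quad\text{for every $x\in N(K)$ and every $y$-component $C\ne K$.}
\end{equation}
In particular $Q_w\ne K_1$, so $w$ is a leaf of $Q_w$.

\step{Subcase 2.1: $K\ne Q_w$.} Then $N(K)=\{a,b\}$. Let $U=U(Q_w)\setminus\{w\}$ be the set of vertices of $Q_w$ adjacent to $a$ or $b$. If $U=\emptyset$, then $uw$ is a bridge, and every $u$-component is a component of $H-y$ or of $H-w$. By \eqref{eq-cut} none of them is deficient. As $r(u)=-1$, this contradicts \eqref{eq-sum}. So $U\ne\emptyset$.

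A component of $Q_w-z$ that belongs to $\E$ meets $U(Q_w)$. If it contains $w$, then it is the edge $wy'$, and $y'\in U$ because $\deg(y')\ge3$. So it meets $U$ in every case. By \eqref{eq-one} and Claim 3, $Q_w$ has no leaf, a contradiction.

\step{Subcase 2.2: $K=Q_w$.} Then $K$ is the edge $wy'$, and $y'$ is adjacent to $a$ and $b$. Let $C$ be any other $y$-component. By \eqref{eq-one}, Claim 3 applies to $C$ and $U(C)$. If $a$ had two neighbors $z,z'$ in $C$, then $\sigma(C|N(a))\ge3+\sigma(C-z|z')\ge14$, against \eqref{eq-one}. The same holds for $b$. Since $|U(C)|\ge2$, each of $a,b$ has exactly one neighbor in $C$. So there are at most two such components $C$, and there is at least one since $n\ge9$.

If there is only one, then $r(y)=2-t(y)$. Now \eqref{eq-one} forces $ab\in E(H)$ and $\sigma(C)=0$. By Claim 3 we get $H=F$, a contradiction.

If there are two, $C$ and $C'$, let $z\in V(C)$ be adjacent to $a$ and $z'\in V(C')$ to $b$. Take $D=\{u,z,z'\}$ and $Y=\{y,u,w,y',a,b,z,z'\}$. Then $m_H(Y)\le17$, and $H-Y$ consists of two members of $\E$, each containing a vertex dominated by $D$. Lemma \ref{la-cut}(ii) gives $\sigma(H)\ge48-17-42+22>0$, a contradiction.

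\step{Case 3: $\deg(y)=\deg(y')=4$.} Here $r(y)\ge2$. So we can write $N(y)=\{u,a,b,c\}$ in such a way that the two deficient $y$-components are $Q_w$, with $N(Q_w)=\{u,a\}$, and $K$, with $N(K)=\{b,c\}$. In $Q_w$, the vertex $w$ is a leaf and $y'$ has degree at least $3$. Thus $Q_w\notin\E$ and $\sigma(Q_w)=-1$. By \eqref{eq-sum}, $r(y)=2$ and $\sigma(K)=-3$.

By Claim 1(b), any further $y$-component $C$ has $\sigma(C|z)\le0$ for all $z\in U(C)$. By Claim 3 it is a copy of $J$ attached only at $h$ and $h'$, and its thread $qq'$ falls under Case 2. So there is no further $y$-component.

Since $r(y)=2$, we have $t(y)=0$ and $\deg(b)=\deg(c)=4$. Hence $b$ and $c$ have three neighbors each in $K$, and $K=C_5$. The graph $K-N(b)$ has at most one edge. If it has one, then four vertices of $K$ dominate an end of it. So $c$ has a neighbor $x$ in $K$ such that $D=\{b,x\}$ dominates an end of every edge of $K$. Let $Y=V(K)\cup\{b,c,y\}$. The components of $H-Y$ are components of $H-y$, so they are not deficient. Thus $\sigma(H)\ge48-15-28>0$. This contradiction proves Claim 4.

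\step{Claim 5. If $C$ is a $v$-component with $\sigma(C|z)\le1$ for all $z\in U(C)$, then $C=K_3$.}

Let $z\in U(C)$. By Claim 3, either $C=K_3$, or $C-z$ is a copy of $C_5$ or $F$. Assume the latter. If $z$ has a neighbor in every thread of $C-z$, then $\{z\}$ or $\{z,h_1,h_2\}$, respectively, is an isolating set of $C$. This gives $\sigma(C)\ge14$, which is false. So some thread of $C-z$ is a thread of $C$. By Claim 4, one of its ends $u$ lies in $U(C)$. But $C-u$ has a leaf and more than two vertices, contradicting $C-u\in\E$.

\step{Claim 6. $n\le10$.}

Since $m>n$, the maximum degree is $3$ or $4$, and a vertex of maximum degree is good. Choose a good vertex $v$ and a $v$-component $C$ with $n(C)$ as large as possible. Let $S=N(C)$, which is not empty.

We show that $S\subseteq N(Q)$ for every other $v$-component $Q$. If $x\in V(Q)$ is good, then $S\subseteq N(x)$, since otherwise an $x$-component would properly contain $C$. Suppose then that $Q$ has no good vertex, so all its vertices have degree at most $3$ in $H$. There are at most two deficient $v$-components, so $Q\ne K_1$ by \eqref{eq-sum}. By Claim 4, $Q$ has an edge $xx'$ with $\deg(x)=3$. From $r(x)<0$ we get that $\deg(x')=3$, that $t(x)=0$, and that the other two neighbors of $x$ have degree $4$. These neighbors lie in $N(v)$. The same applies to $x'$. So $x$ and $x'$ have four distinct neighbors in $N(v)$, and $N(Q)=N(v)\supseteq S$.

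By \eqref{eq-sum} and Claims 1 and 2, there is now exactly one deficient $v$-component $K$. It is a $K_2$ or a $C_5$, and the other $v$-components have total surplus at most $1$. If $C\ne K$, then $C=K_3$ by Claims 1(b) and 5, because $N(C)\subseteq N(K)$. In either case, every $v$-component has at most five vertices. By Example \ref{ex}, $H-N[v]$ consists of $K$ and at most one triangle.

It remains to exclude that both a $C_5$ and a triangle occur. In that case $C=K=C_5$. As shown above, a $v$-component other than $C$ without a good vertex is a single edge. So the triangle contains a good vertex, which is adjacent to all of $S$. Therefore $|S|=2$. By Claim 4, $S$ dominates an end of every edge of $K$. Take $D=S$ and $Y=V(K)\cup S$. Every component of $H-Y$ contains a neighbor of $S$, so (iii) gives $\sigma(H)\ge42-13-28>0$. This proves Claim 6.

\medskip
Suppose that $n=9$. As $m\ge14$, some vertex $v$ has degree $4$. By \eqref{eq-sum} and Example \ref{ex}, $H-N[v]=2K_2$. The neighborhoods of these two edges split $N(v)$ into pairs. By Claim 4, each edge has an end adjacent to both vertices of its pair. These two ends dominate every vertex except $v$. So $\iota(H)\le2$ and $\sigma(H)>0$, a contradiction.

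Finally, suppose that $n=10$, so that $H$ is $4$-regular. For each $v$, the graph $H-N[v]$ has five vertices and $4+t(v)$ edges, and one of its components is a $K_2$ or a $C_5$. Hence $t(v)\le1$ for all $v$. The ends of a $K_2$-component would have two common neighbors in $N(v)$, so $H-N[v]=C_5$. This cycle sends ten edges to $N(v)$, so some $x\in N(v)$ has three neighbors on it. They are not consecutive, since $t(x)\le1$. Thus $\{v,x\}$ is isolating and $\sigma(H)>0$. This last contradiction proves the inequality in (i).

For the sharpness, the triangular prism has $n=6$, $m=9$ and isolation number $2$.
\end{proof}

We also need to know what several dominated vertices are worth together. For a vertex $z$ of a graph $H$, put
\[
c(z)=\begin{cases}3-\deg_H(z),&\text{if $z$ is a hook of $H$,}\\ 4-\deg_H(z),&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{la-marks}
Let $H$ have maximum degree at most $4$, and let $M\subseteq V(H)$ meet every component of $H$. Then $\sigma(H|M)\ge\sum_{z\in M}c(z)$.
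\end{lem}

\begin{proof}
Start with $D=\emptyset$. As long as some vertex of $M$ is adjacent to two deficient components of $H-M$ that have no neighbor in $D$, add this vertex to $D$. Lemma \ref{la-cut}(ii) with $Y=M$ gives
\[\sigma(H|M)\ge\sum_{z\in M}(6-\deg(z))-14|D|+\sigma(H-M\,|\,N(D)).\]
At least $2|D|$ deficient components have a neighbor in $D$. Each contributes at least $11$, which covers the term $-14|D|$. The remaining deficient components have non-empty and pairwise disjoint neighborhoods in $M$. Each of them has surplus at least $-2$, unless it is a $K_2$ or a $C_5$. In that case it has surplus $-3$, and it has either at least two neighbors in $M$ or a single one which is a hook. So all losses are covered by charging $3$ to each hook in $M$ and $2$ to each other vertex of $M$.
\end{proof}

\subsection{Bounds in terms of order and minimum degree}

In this subsection, the vertices of $G$ are partitioned into a set $W$ of \emph{white} vertices and a set $B$ of \emph{blue} vertices. We shall bound $\iota(G|B)$. Let $j(x)$ be the number of white neighbors of a vertex $x$, and define the weight
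\[
\varphi(x)=\begin{cases}
4,&\text{if $x$ is white,}\\
3,&\text{if $x$ is blue and $j(x)\ge5$,}\\
2,&\text{if $x$ is blue and $1\le j(x)\le4$,}\\
0,&\text{if $x$ is blue and $j(x)=0$.}
\end{cases}
\]
To \emph{select} a set $D$ means to color $N[D]$ blue, and then to color blue every white vertex that is left without white neighbors. If $B'$ is the resulting blue set, then
\begin{equation}\label{eq-move}
\iota(G|B)\le|D|+\iota(G|B').
\end{equation}
Observe also that deleting an edge with a blue end does not decrease $\iota(G|B)$ and does not increase any weight $\varphi(x)$.

\begin{lem}\label{la-four}
If every white vertex has degree exactly $4$ in $G$, then $14\,\iota(G|B)\le\sum_x\varphi(x)$.
\end{lem}

\begin{proof}
Exactly ten edges leave an induced $5$-cycle of white vertices. Suppose that three vertices outside such a cycle are each adjacent to exactly three consecutive vertices of it. Then we call the outer end of the tenth edge a \emph{tail}. Put $\psi(x)=1$ if $x$ is blue, $j(x)=1$ and $x$ is not a tail, and put $\psi(x)=\varphi(x)$ otherwise. We prove the stronger inequality $14\,\iota(G|B)\le\sum_x\psi(x)$. Throughout this proof, weights refer to $\psi$.

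Selecting a set creates no new tails and increases no weight. The decrease in total weight is the \emph{gain} of the selection. We say that a vertex \emph{dies} if it is left without white neighbors; in particular, the selected vertices die. A vertex that dies contributes its whole weight to the gain. Every white vertex that turns blue contributes at least $2$.

Take a counterexample with $|W|$ minimum. By \eqref{eq-move}, no non-empty set $D$ has gain at least $14|D|$. Each of the following claims is proved by exhibiting such a set if the claim fails.

Let $H=G[W]$. A \emph{helper} of a component $Q$ of $H$ is a blue vertex $x$ with a neighbor in $Q$. When $Q$ is understood, $i(x)$ and $o(x)$ denote the numbers of white neighbors of $x$ inside and outside $Q$.

\step{Claim A. Every blue vertex $x$ has $j(x)\le5$.}

Otherwise selecting $x$ gains at least $3+6\cdot2$. It follows that every blue vertex satisfies
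\begin{equation}\label{eq-half}
\psi(x)\ge\tfrac12j(x),\quad\text{with equality only if } j(x)\in\{0,4\}.
\end{equation}

\step{Claim B. No tail is blue.}

Let $x$ be a blue tail of a cycle $K$, and let $a_1,a_2,a_3$ be the other vertices of $N(K)$. Each $a_k$ misses the two ends of one edge of $K$. These three edges cover $V(K)$, since no vertex of $K$ has three neighbors outside $K$. So we may write $K=v_1v_2v_3v_4v_5v_1$, where $a_1,a_2,a_3$ miss $v_2v_3$, $v_4v_5$, $v_5v_1$, respectively. Any two of the $a_k$ dominate at least four vertices of $K$. In each case below we select two vertices and all of $K$ dies, which gains $20$. We list a further gain of $8$.

If all $a_k$ are white, select $a_1$ and $v_2$; the $a_k$ contribute $4+2+2$. If exactly two are white, select those two; they contribute $4+4$.

Suppose that exactly one is white, and select it. If one of the two blue $a_k$ has another white neighbor outside $K$, select this $a_k$ too. Otherwise select either of the two, and both die. In both cases we get $4+2+2$.

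Suppose finally that all $a_k$ are blue, and let $O$ be the set of their white neighbors outside $K$. If $|O|\ge2$, select two of the $a_k$ that together dominate two vertices of $O$. If $|O|=1$, select two that together dominate $O$; then all three die. If $O=\emptyset$, select $x$ and a vertex of $K$ at distance two from the neighbor of $x$ in $K$; then $x$ and all $a_k$ die. In each case four vertices contribute at least $2$ each.

\smallskip
Claim B has the following consequence. If a selection turns a whole component of $H$ blue, then each of its helpers with $o(x)\le1$ contributes at least $1$.

\step{Claim C. No component of $H$ is a $K_2$.}

Such a component receives six edges from at least three helpers. Selecting any helper $y$ makes the component die, which gains $8$. If we can choose $y$ with $o(y)\ge2$, we gain a further $2+4$. If $o(x)=0$ for all helpers, they all die, and their weights add up to $6$. Otherwise choose $y$ with $o(y)=1$. Then $y$, its outer white neighbor and two other helpers contribute $2+2+1+1$.

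\step{Claim D. Every $C_5$-component of $H$ has ten helpers, all with $j(x)\le3$. No two $C_5$-components share a helper.}

If a helper of a $C_5$-component is selected, one more vertex of the cycle suffices to make the cycle die. So a common helper of two such components gives a gain of at least $40+2$ with three vertices.

Now let $K$ be one such component. For each helper $y$, the graph $K-N(y)$ has an edge, as otherwise $y$ alone gains $20$. So $i(y)\le3$, and if $i(y)=3$ the three neighbors are consecutive. By Claim B, at most two helpers have $i(y)=3$. If $i(y)\ge2$, then some vertex of $K-N(y)$ meets all edges of $K-N(y)$. Call its two blue neighbors the \emph{partners} of $y$. Selecting $y$ and one partner makes $K$ die. As in Claim B, we look for a gain of $8$ outside $K$.

If $o(x)=0$ for all helpers, then they all die with $K$, and their weights add up to at least $8$.

Suppose that the maximum of $o$ is $1$, attained at $y$. Selecting $y$ and a vertex of $K$ gains $2+2$, plus at least $1$ for each other helper. So there are just four helpers, with $i$-values $3,3,2,2$. Selecting $y$ and a partner now gains at least $2+2+2+1+1$.

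Hence some helper has $o(x)\ge2$. Selecting any such helper and a vertex of $K$ gains at least $2+2\,o(x)$, plus $1$ for each helper with $o\le1$. Therefore $o\le2$ throughout, and at most one helper has $o\le1$. If some helper $y$ had $i(y)\ge2$, we could select it with a partner having $o=2$ and gain $2+2+4$. So $i(y)=1$ for all helpers, as required.

\step{Claim E. No component of $H$ is a copy of $J$ or $F$.}

Suppose that $J$ is a component, or one half of a component $F$. Four edges join $\{q,q'\}$ to blue vertices. If one of these blue vertices has a white neighbor outside $N[h]\cup\{q,q'\}$, select it together with $h$; it and that neighbor contribute $2+2$. Otherwise select $h$ and $q$; then all these blue vertices die and contribute at least $4$. In both cases $h,p,q,q',p'$ die and contribute $20$. The last $4$ comes from $h'$ if the component is $J$, and from $h'$ and the fourth neighbor of $h$ if it is $F$.

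\step{Claim F. No hook of $H$ has degree $3$ in $H$.}

Let $z$ be such a hook, and let $K$ be the corresponding component of $H-z$. If $K=K_2$, then $z$ has a white neighbor outside $K$, and selecting $z$ gains $12+2$. So let $K=C_5$. The graph $K-N(z)$ has an edge, or else $z$ alone gains $24$. By Claim E, $z$ therefore has one or two neighbors in $K$.

If it has one, then selecting $z$ and a suitable vertex of $K$ gains $24+2+2$. If it has two, take a vertex of $K-N(z)$ meeting all edges of $K-N(z)$. Select $z$ and the heavier of the two blue neighbors of that vertex. These two blue vertices contribute at least $2$, since both die if both have weight $1$. Together with the third white neighbor of $z$, we again gain $24+2+2$.

\medskip
Let $\Q$ be the set of components of $H$ with surplus $-1$. An \emph{exit} of $Q\in\Q$ is an edge joining a helper of $Q$ to a white vertex outside $Q$.

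\step{Claim G. Every $Q\in\Q$ has at least two exits.}

The number of edges from $Q$ to its helpers is $2s$, where $s=2n(Q)-m(Q)$. Since $14\,\iota(Q)=4n(Q)+s+1$, the integer $s$ is odd. By \eqref{eq-half}, the helpers have total weight at least $s$. Equality would mean that each helper has exactly four neighbors in $Q$, making $s$ even. So their total weight is at least $s+1$.

Suppose that there is at most one exit. Let $y$ be its blue end, or any helper if there is no exit. By Theorem \ref{thm-size}(iv), we can select $y$ and at most $\iota(Q)-1$ vertices of $Q$ so that $Q$ dies. Then all helpers die as well, and the gain is at least $4n(Q)+s+1=14\,\iota(Q)$.

\medskip
We now construct a small isolating set. The plan is to dominate a vertex in every member of $\Q$ by means of a helper, and to use the other neighbors of these helpers to pay for the surpluses $-1$. By Theorem \ref{thm-size}(ii), a vertex in a member of $\Q$ that has a blue neighbor is not a hook of $H$.

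We first choose an exit $e(Q)$ for each $Q\in\Q$. Whenever possible, we take one whose white end is not a hook. Let $\Q'$ consist of the remaining members of $\Q$. A helper of $Q\in\Q'$ is adjacent to no other member of $\Q$, so no two members of $\Q'$ share an exit. Fix two exits of each $Q\in\Q'$, and regard $Q$ as an edge, possibly a loop, between their white ends. Orient the resulting multigraph so that in-degree and out-degree differ by at most one at each vertex. Let $e(Q)$ be the exit at the head of $Q$.

A vertex $z$ of this multigraph is a hook with $k=4-\deg_H(z)$ blue neighbors, and $k\ge2$ by Claim F. Its degree in the multigraph is at most $k$. So at most $\lceil k/2\rceil\le k-1=c(z)$ of the chosen exits end at $z$.

Among the blue ends of the chosen exits, take a minimal set $T$ that contains a helper of every member of $\Q$. For each $y\in T$ there is a $Q_y\in\Q$ whose only helper in $T$ is $y$. If $y$ has a neighbor in another member of $\Q$, let $z_y$ be such a neighbor; it is not a hook. Otherwise $y$ is the blue end of $e(Q_y)$, and we let $z_y$ be the white end. Put $M=\{z_y: y\in T\}$. By construction, $M$ meets none of the components $Q_y$. Moreover, each $z\in M$ equals $z_y$ for at most $c(z)$ vertices $y$. For hooks this was shown above, and any other white vertex has exactly $c(z)$ blue neighbors. Hence $\sum_{z\in M}c(z)\ge|T|$.

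Let $\ell$ be the number of $C_5$-components of $H$. We estimate $\sigma(H|N(T))$ component by component. The $|T|$ components $Q_y$ contribute at least $13$ each, by Theorem \ref{thm-size}(iv). The components meeting $M$ contribute at least $|T|$ in total, by Lemma \ref{la-marks}. Every other member of $\Q$ meets $N(T)$ and contributes at least $0$. By Theorem \ref{thm-size}(i) and Claims C and E, any further deficient component is a $C_5$. So $\sigma(H|N(T))\ge14|T|-3\ell$, and
\[
14\,\iota(G|B)\le14|T|+14\,\iota(H|N(T))\le6\,n(H)-m(H)+3\ell=4|W|+\frac12\sum_{x\in B}j(x)+3\ell.
\]
By Claim D, at least $10\ell$ blue vertices satisfy $\psi(x)\ge\frac12j(x)+\frac12$. Together with \eqref{eq-half}, this shows that the right side is at most $\sum_x\psi(x)$, a contradiction.
\end{proof}

It remains to deal with vertices of large degree.

\begin{lem}\label{la-general}
If every white vertex has degree at least $4$ in $G$, then $14\,\iota(G|B)\le\sum_x\varphi(x)$.
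\end{lem}

\begin{proof}
We use induction on $|W|$, the case $W=\emptyset$ being trivial. Let $d$ be the maximum of $j(v)$ over $v\in W$. If $d\le4$, delete edges between $W$ and $B$ until every white vertex has degree $4$, and apply Lemma \ref{la-four}.

So let $d\ge5$, and put $A=\{v\in W: j(v)\ge6\}$. We shall select one white vertex $v$, and then delete some edges between its neighbors and the vertices of $A$ that are still white. No such vertex of $A$ will lose more than two edges, so all white vertices keep degree at least $4$. By \eqref{eq-move} and induction, it suffices to lower the total weight by $14$.

Call a formerly white neighbor of $v$ \emph{light} if it ends up with at most four white neighbors. The weight of $v$ drops by $4$. The weight of each of its white neighbors drops by at least $1$, and by at least $2$ if that neighbor is light. Note that the white neighbors of $v$ outside $A$ are automatically light.

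If some white vertex has five white neighbors outside $A$, we select it and are done. So assume that there is no such vertex. Then $A\ne\emptyset$. Moreover, any two white neighbors of $v$ can be made light by deleting all their edges to white vertices of $A$. Thus we are done if some $v\in A$ has three white neighbors outside $A$, since we then obtain five light neighbors. Assume therefore that every vertex of $A$ has at most two white neighbors outside $A$.

Select a white vertex $v$ with $j(v)=d$. With $k$ light neighbors, the total weight drops by at least $4+d+k$. If $d\ge8$, then $k=2$ is enough.

If $d\in\{6,7\}$, we make $10-d$ white neighbors of $v$ light, one after another. Let $x$ be the current one, and suppose that it still has $j\ge5$ white neighbors. Then $x\in A$, and we must delete $j-4\le d-5$ of its edges. At most two of the $j$ neighbors lie outside $A$. So far at most $(9-d)(d-5)\le4$ edges have been deleted, so at most two white vertices of $A$ have already lost two edges. Hence $j-4$ edges are available, and the total weight drops by at least $4+d+(10-d)=14$.
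\end{proof}

We can now prove the result announced in the abstract.

\begin{thm}\label{thm-main}
Let $G$ be a graph on $n$ vertices with minimum degree at least $4$. Then $\iota(G)\le\frac{2n}{7}$, and this is sharp. In particular, $f(4)=\frac27$.
\end{thm}

\begin{proof}
Color all vertices white. Lemma \ref{la-general} gives $14\,\iota(G)\le4n$.

For the sharpness, we use the example from \cite{CH}. The complement of $C_7$ is $4$-regular, and the two non-neighbors of any vertex are adjacent. So a disjoint union of $k$ copies of it has $7k$ vertices and isolation number $2k$.
\end{proof}

\section{Lower bounds}

By Theorem \ref{thm-main} and \cite{CH}, the formula $f(\delta)=\frac2{\delta+3}$ holds for $1\le\delta\le4$. It is known to fail for large $\delta$ \cite{CH}. A standard graph shows that it already fails for $\delta=6$.

\begin{thm}\label{thm-six}
$f(6)\ge\frac3{13}>\frac29$.
\end{thm}

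\begin{proof}
Let $P$ be the Paley graph on $13$ vertices. It is $6$-regular and has independence number $3$. Adjacent vertices have two common neighbors, and non-adjacent vertices have three. Suppose that $\{u,v\}$ is isolating. If $u$ and $v$ are adjacent, they leave three vertices undominated, and these form with $u$ an independent set of size $4$. If they are not adjacent, they leave two vertices undominated, and these form with $u$ and $v$ an independent set of size $4$. Hence $\iota(P)\ge3$.
\end{proof}

\section{Open problems}

Theorems \ref{thm-main} and \ref{thm-six} show that the first $\delta$ with $f(\delta)>\frac2{\delta+3}$ is $5$ or $6$. By \cite{CH} and Theorem \ref{thm-main}, we have $\frac14\le f(5)\le\frac27$.

\begin{prob}
Is $f(5)=\frac14$? Is $f(6)=\frac3{13}$?
\end{prob}

The large graphs used for the sharpness of Theorem \ref{thm-main} are disconnected. There are arbitrarily large connected graphs with minimum degree $4$ and isolation number $\frac n4$ (see \cite{CH,GH}).

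\begin{prob}
Determine the best constant in Theorem \ref{thm-main} for connected graphs of large order. Is the complement of $C_7$ the only connected graph that attains the bound $\frac{2n}7$?
\end{prob}

\end{document}
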